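\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assum}{Assumption}
\renewcommand{\thelemma}{S\arabic{lemma}}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cum}{cum}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}

\title{\bf Mendelian Randomization with Many Weak Invalid Instruments and No Exposure Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
GENIUS and GENIUS-MAWII use heteroscedasticity of an exposure to estimate its causal effect when all instruments are invalid. They assume that the instruments do not interact with unmeasured confounders in the exposure, although such interactions are a natural source of heteroscedasticity. We remove the exposure model altogether and use only a constant-effects outcome model whose error is independent of the instruments. The sharp identified set consists of the real roots of one polynomial. It is finite unless the instruments merely translate the joint law of exposure and outcome, and it has at most two points under heteroscedasticity. Root-$n$ precision is possible exactly when an interaction of the kind excluded by GENIUS is present. We construct a confidence set with finite-sample coverage for any number and strength of instruments. When the number of instruments is at most a small constant fraction of the sample size, we determine which values the set excludes and prove a matching lower bound at every configuration of strengths.
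\end{abstract}

\noindent{\it Keywords:} Exclusion restriction; gene--environment interaction; many weak moments; minimax rate; permutation test; pleiotropy

\section{Introduction}

\subsection{Interactions in Mendelian randomization}

Mendelian randomization (MR) takes single nucleotide polymorphisms (SNPs) as instrumental variables (IVs) for an exposure. Inheritance gives a reason to regard SNPs as independent of unmeasured confounders. It gives no reason to expect them to be strong, or to affect the outcome only through the exposure. One therefore wants to know what independence can deliver when the IVs are many, weak and all invalid.

GENIUS-MAWII (Ye et al., 2024) handles such IVs by exploiting their effects on the variance of the exposure. It requires that SNPs and confounders enter the exposure additively. However, a SNP usually changes the variance of a trait because its effect depends on the environment or on the level of the trait (Par\'e et al., 2010; Young et al., 2018). If that environment also affects the outcome, the mechanism that supplies the heteroscedasticity violates the assumption. In the simulations of Ye et al.\ (2024, Table 2), such violations reduce coverage to zero. Section 2 gives a simple violation that the overidentification test cannot detect.

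\subsection{Prior work}

Methods based on mean effects restrict the direct effects of the IVs, by a majority or plurality rule (Kang et al., 2016; Guo et al., 2018) or by orthogonality to the first stage (Koles\'ar et al., 2015). Others need the mean of the exposure to be more nonlinear than the direct effects (Gao and Wang, 2023; Sun et al., 2023). Kang et al.\ (2025) give a review.

Methods that leave the direct effects free generally restrict how the exposure is generated. Lewbel (2012) and Tchetgen Tchetgen et al.\ (2021) hold a covariance fixed, and Klein and Vella (2010) a correlation. Rigobon (2003) separates the shocks to the two equations, and already meets a quadratic with two roots. Liu et al.\ (2023) assume homogeneous confounding bias, Lewbel et al.\ (2024) independent latent components, and D'Haultf\oe uille et al.\ (2024) a monotone first stage. Tian and Zhi (2026) derive bounds within a control function model.

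It is known that independence of an IV identifies more than zero correlation does (Poirier, 2017; Saengkyongam et al., 2022). The latter paper includes an example in which a valid IV multiplies a confounder. The general estimators of these papers could be applied to our model, but their theory presupposes identification and a fixed number of IVs. For a valid IV and a discrete regressor, Loh (2019) converts independence into polynomial equations. We use the same device.

Inference with many weak moments was developed by Newey and Windmeijer (2009), and extended to nuisance parameters by Ye et al.\ (2024) and Wang et al.\ (2025). For $m$ valid IVs with concentration parameter $\mu^2$, the threshold for consistency is $\mu^2/\sqrt m\to\infty$ (Chao and Swanson, 2005; Mikusheva and Sun, 2022). Our procedure combines split-sample IVs (Angrist and Krueger, 1995) with the permutation-augmented regressions of Guan (2024) and Wen et al.\ (2025). Hilbert et al.\ (2025) use such regressions to test dispersion, and Li et al.\ (2026) study versions based on groups. Our coverage argument is an instance of theirs. What has to be established here is that a test of this kind can have optimal power with many weak IVs and a misspecified first stage.

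\subsection{Our contributions}

We study the model $Y=\beta_0A+\alpha(Z)+W$ with $W$ independent of $Z$. The exposure $A$ may depend on $Z$, $W$ and other variables in any way.

First, we characterize what is identified (Theorem 1) and find the optimal rate at a fixed distribution (Theorem 2). The rate is $n^{-1/(2k)}$, where $k$ is the multiplicity of $\beta_0$ as a root of an observable polynomial. We have $k=1$ exactly when $E(A\mid W,Z)$ is not additive. Thus the interactions that bias GENIUS are the source of regular identification here.

Second, we give a confidence set with finite-sample coverage and determine its behavior with up to $cn$ weak invalid IVs (Theorem 3). An explicit function $\Lambda(b)$ describes the available information against a value $b$. Our set excludes all $b$ with large $\Lambda(b)$, and no valid procedure can be guaranteed to exclude a $b$ with small $\Lambda(b)$ (Theorem 4). With second moments, the optimal length depends on the strength, the bias and the lack of fit of the GENIUS moments (Corollary 2). It tends to zero when $\mu^2/\sqrt m\to\infty$. By comparison, inference in Ye et al.\ (2024) requires the additive exposure model, linear conditional means, $m=O(\mu^2)$ and $m^3/n\to0$.

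Our outcome assumption is stronger than theirs, since it excludes SNP-dependent outcome noise. Section 2 shows that some strengthening is necessary, and Section 5 shows how the data can distinguish the two models. Sections 3 and 4 treat identification and inference. Proofs are in the supplement.

\section{Review of GENIUS and the proposed model}

We observe $n$ independent copies of $(Z,A,Y)$, where $Z\in\R^m$ collects the SNPs. Write $R_A=A-E(A\mid Z)$ and $R_Y=Y-E(Y\mid Z)$. Without covariates, Ye et al.\ (2024) posit a confounder $U\perp Z$ with
\begin{align}
E(Y\mid A,U,Z)&=\beta_0A+\alpha(Z)+\xi_y(U),\label{out}\\
E(A\mid U,Z)&=\gamma(Z)+\xi_a(U).\label{exp}
\end{align}
Then $b=\beta_0$ solves the GENIUS equations
\begin{equation}
E\{(Z-EZ)R_A(Y-bA)\}=0.\label{gen}
\end{equation}
We discard \eqref{exp} and assume
\begin{equation}
Y=\beta_0A+\alpha(Z)+W,\qquad W\perp Z,\label{model}
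\end{equation}
with $\alpha$ unrestricted. In potential outcomes, $Y(a,z)=Y(0,0)+\beta_0a+\alpha(z)$ and $Z$ is independent of $W=Y(0,0)$. This is the constant-effects model of the invalid IV literature (Kang et al., 2016), with randomization stated as independence instead of mean independence.

To see why removing \eqref{exp} matters, let the SNPs act multiplicatively:
\[
A=\{1+\delta^T(Z-EZ)\}V,\qquad (V,W)\perp Z.
\]
Suppose $Z-EZ$ is symmetric, as for independent SNPs with allele frequency $1/2$. The left side of \eqref{gen} equals
\[
\var(Z)\,\delta\,\{\cov(V,W)-2(b-\beta_0)\var(V)\}.
\]
For every $\delta$, all $m$ equations hold at $\beta_0+\cov(V,W)/\{2\var(V)\}$. GENIUS thus retains at least half the bias of least squares adjusted for $Z$. Its moments can be strong, and the null hypothesis of its overidentification test is true.

One cannot simply delete \eqref{exp} and keep \eqref{out}. Let $(A,Y)$ be normal given $Z$, and write $R_Y-bR_A=\rho_b(Z)N_1+\tau(Z)N_2$. Here $N_1$ is the standardized $R_A$ and $N_2$ is an independent standard normal. Suppose
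\[
s^2:=\max_z\rho_b(z)^2\le\min_z\{\rho_b(z)^2+\tau(z)^2\}.
\]
Split $\tau(Z)N_2$ into two conditionally independent normal parts, one with variance $s^2-\rho_b(Z)^2$. Let $U$ be that part plus $\rho_b(Z)N_1$. Then $U\perp Z$, and \eqref{out} holds with effect $b$. When heteroscedasticity is weak, this works for a long interval of values $b$.

\section{Identification theory}

\begin{assum}
$Z$ has finite support, and $E\exp\{t(|A|+|Y|)\}<\infty$ for some $t>0$.
\end{assum}

The identified set is $\cB=\{b:R_Y-bR_A\perp Z\}$. It is sharp: for $b\in\cB$, take $W=R_Y-bR_A$ and generate $A$ from its conditional law given $(Z,W)$. For $j\ge2$ and $z$ in the support of $Z$, define the polynomial
\[
q_{j,z}(b)=E\{(R_Y-bR_A)^j\mid Z=z\}-E\{(R_Y-bR_A)^j\}.
\]
Let $Q$ be the monic greatest common divisor of these polynomials, with $Q\equiv0$ if all of them vanish.

\begin{theorem}
Suppose \eqref{model} and Assumption 1 hold.

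(a) $\cB$ is the set of real roots of $Q$. If $(R_A,R_Y)\perp Z$, then $\cB=\R$. Otherwise some moment of $(R_A,R_Y)$, of order $j$ say, depends on $Z$, and $|\cB|\le\deg Q\le j$. In particular, $|\cB|\le2$ when $\var(A\mid Z)$ is not constant.

(b) If $\beta_0+d\in\cB$ with $d\ne0$, then the midpoint $\beta_0+d/2$ solves \eqref{gen}. Hence $\beta_0$ is point identified whenever \eqref{gen} has no solution.

(c) $\beta_0$ is a simple root of $Q$ if and only if $E(A\mid W,Z)$ is not of the form $\gamma(Z)+\xi(W)$.
\end{theorem}

The condition for finiteness in (a) concerns observed variables only, as ordinary IV relevance does. Two common situations give a single point.

\begin{corollary}
In Theorem 1, $\cB=\{\beta_0\}$ under either of the following conditions.

(i) $A=V_0+\sum_jV_jZ_j$ with $(V_0,\dots,V_m,W)\perp Z$. For some $j$, $\var(V_j)>0$ and the support of $Z$ contains three points that differ only in coordinate $j$.

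(ii) $A$ is integer valued, $E(A\mid Z=z)-E(A\mid Z=z')$ is not an integer for some $z,z'$, and the characteristic function of $W$ has no real zero.
\end{corollary}

Part (i) lets each person have their own SNP effects, related to the confounders in any way. It covers the example in Section 2. Part (ii) says that a single relevant binary IV with imperfect compliance identifies the constant effect of a binary exposure without the exclusion restriction, for any such $W$.

We say that a confidence set has \emph{coverage $\pi$} in a model if it contains $\beta_0$ with probability at least $\pi$ whenever the model holds with effect $\beta_0$.

\begin{theorem}
Fix a distribution as in Theorem 1 with $Q\not\equiv0$, and let $k$ be the multiplicity of the root $\beta_0$.

(a) Compute the set $\hat\cC$ of Section 4 from the indicators of all but one value of $Z$, with a sufficiently large fixed degree $D$. For every $B$,
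\[
\sup\{|Q(b)|:b\in\hat\cC,\ |b|\le B\}=O_p(n^{-1/2}).
\]
Thus the part of $\hat\cC$ near $\beta_0$ has width $O_p(n^{-1/(2k)})$.

(b) Suppose $Y=Y^\circ+\sigma N_0$, where $\sigma>0$ and $N_0$ is standard normal and independent of $(Z,A,Y^\circ)$. There is $C$ such that every confidence set $\cC$ with coverage $\pi$ in \eqref{model} satisfies
\[
P(b\in\cC)\ge\pi-C\sqrt n\,|b-\beta_0|^k\qquad\text{for all $b$ and $n$}.
\]
\end{theorem}

The normal component in (b) is a smoothness condition and can be arbitrarily small. For a heteroscedastic exposure, the optimal rate is therefore $n^{-1/2}$ if $E(A\mid W,Z)$ contains an interaction and $n^{-1/4}$ if it does not. The latter is the unavoidable cost of not assuming additivity when additivity is true. Such rates also occur in models with singular information (Rotnitzky et al., 2000).

\section{Estimation and inference with many weak invalid IVs}

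We now let $m$ grow and allow a vector exposure $A\in\R^p$ of fixed dimension. The model is
\begin{equation}
Y=\beta_0^TA+\alpha^TZ+W,\qquad W\perp Z,\label{lin}
\end{equation}
with $\alpha\in\R^m$ unrestricted. Nonadditive direct effects are accommodated by including the corresponding terms in $Z$. We do not assume that $E(A\mid Z)$ is linear. Below, $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_F$ are the Euclidean, operator and Frobenius norms.

Let $S$ be the residual from the population linear projection of $O=(A^T,Y)^T$ on $(1,Z)$. Fix $D\ge2$, and let $f(s)\in\R^J$ list the monomials in $s\in\R^{p+1}$ of degrees $2,\dots,D$. Put $u_b=(-b^T,1)^T/(1+|b|^2)^{1/2}$, and define the $J\times(D-1)$ matrix $\Phi(b)$ by
\[
\Phi(b)^Tf(s)=\big((u_b^Ts)^2,\dots,(u_b^Ts)^D\big)^T.
\]
Its columns are orthogonal, with squared norms between $1$ and $D!$. Define
\begin{equation}
G=\cov\{Z,f(S)\},\qquad \Gamma=nG^TG,\qquad
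\Lambda(b)=\tr\{\Phi(b)^T\Gamma^2(\Gamma+mI)^{-1}\Phi(b)\}.\label{Lam}
\end{equation}
Model \eqref{lin} implies $G\Phi(\beta_0)=0$, so $\Lambda(\beta_0)=0$. The $J\times J$ matrix $\Gamma$ takes the place of the concentration parameter. An eigendirection of strength $\lambda$ enters $\Lambda$ with weight $\lambda\cdot\lambda/(\lambda+m)$. The second factor is the loss from having to learn which combination of SNPs carries that signal.

\medskip\noindent\textbf{The procedure.}
Let $K\ge2$ be a power of two and $n\ge6K$. Form three disjoint folds, each made of two halves of size $N=K\lfloor n/(6K)\rfloor$. Number the members of each half $0,\dots,N-1$. For $0\le g<K$, let $i\oplus g$ be bitwise addition modulo two. Each $g\ne0$ divides a half into pairs $\{i,i\oplus g\}$.

For fold $l$ and $g\ne0$, regress $O_i$ on $(1,Z_i,Z_{i\oplus g})$ by least squares in the first half. Apply the fitted equation to the second half to get residuals $\hat S_i$, and there compute
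\[
\hat G_{lg}=\frac1N\sum_i(Z_i-Z_{i\oplus g})f(\hat S_i)^T.
\]
Set $\hat G_{lg}=0$ if the regression is singular. Let $\Pi$ be the orthogonal projection onto the column space of $\hat G_{11}$, and define
\[
T_g(b)=\tr\{\Phi(b)^T\hat G_{21}^T\,\Pi\,\hat G_{3g}\Phi(b)\},\qquad
\hat\cC=\Big\{b:\min_{0<g<K}T_g(b)\le0\Big\}.
\]
The first fold builds at most $J$ polygenic scores and the second weights them. The third rejects $b$ if the true genotypes predict the shape of $Y-b^TA$ better than each of $K-1$ shuffled copies. For $p=1$, $(1+b^2)^DT_g(b)$ is a polynomial of degree at most $2D$, so $\hat\cC$ is found by computing roots.

The following condition is used for precision and not for coverage.

\begin{assum}
$Z$ is bounded. For a constant $L\ge1$, the smallest eigenvalue of $\var(Z)$ is at least $1/L$, $E|S|^{4D}\le L$, and the joint cumulants of $Z$ satisfy
\[
\max_{j_1}\sum_{j_2,\dots,j_s}|\cum(Z_{j_1},\dots,Z_{j_s})|\le L,\qquad 2\le s\le4D.
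\]
\end{assum}

The cumulant bound holds, for example, when the SNPs form independent linkage disequilibrium blocks of bounded size. The procedure does not use the blocks or the law of $Z$.

\begin{theorem}
(a) Under \eqref{lin} alone, $P(\beta_0\in\hat\cC)\ge1-1/K$ for every $m$ and every $n\ge6K$.

(b) There is $c=c(L,D,p)>0$ with the following property. For each $\epsilon>0$ there are $C_\epsilon$ and $n_\epsilon$, depending only on $(L,D,p,K,\epsilon)$, such that under Assumption 2, $m\le cn$ and $n\ge n_\epsilon$,
\[
P\big\{\Lambda(b)\le C_\epsilon\text{ for all }b\in\hat\cC\big\}\ge1-\epsilon.
\]
This holds whether or not \eqref{lin} is true. If it is true, any minimizer $\hat\beta$ of $\|\Pi\hat G_{21}\Phi(b)\|_F$ over a compact set containing $\beta_0$ also satisfies $P\{\Lambda(\hat\beta)\le C_\epsilon\}\ge1-\epsilon$.
\end{theorem}

Taking $K=32$ gives coverage above $95\%$. The difficulty in (b) is that the nuisance regression is misspecified, and inconsistent when $m$ is proportional to $n$. We show that its leading effect is to smooth $f$, which multiplies $G$ on the right by a matrix near the identity. That matrix preserves the column space of every $\Phi(b)$, so it does no harm. The remaining error has order $n^{-1/2}$ in each fixed direction.

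The next theorem shows that $\Lambda$ cannot be improved, even by procedures that know the law of $Z$ and use arbitrary features of the data.

\begin{theorem}
Let $m\le n$. Fix $\beta_0$ and any positive semidefinite $J\times J$ matrix $\Gamma_0$ with $\Gamma_0\Phi(\beta_0)=0$ and $\|\Gamma_0\|\le n$. Define $\Lambda_0$ from $\Gamma_0$ by \eqref{Lam}. Fix any law of $Z$ as in Assumption 2 under which $Z$ splits into at least $\operatorname{rank}(\Gamma_0)$ independent subvectors, each of dimension at least $m/L$.

For each $\epsilon\in(0,1)$ there is a prior $\varpi$ on distributions of $(Z,O)$ with the following properties.

(i) Almost every $P$ has the given law of $Z$, has $|O|\le1$, and satisfies Assumption 2 and \eqref{lin} with effect $\beta_0$. Its matrix $\Gamma$ is diagonal in a fixed eigenbasis of $\Gamma_0$, with corresponding eigenvalues within a factor $C_\epsilon$. Hence its function $\Lambda$ is within a factor $C_\epsilon^2$ of $\Lambda_0$.

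(ii) Every confidence set $\cC$ with coverage $\pi$ in \eqref{lin} satisfies
\[
\int P(b\in\cC)\,d\varpi(P)\ge\pi-\epsilon-C\sqrt{\Lambda_0(b)}\qquad\text{for all }b\in\R^p.
\]
Coverage is needed only for the given law of $Z$ and $|O|\le1$. The constant $C$ depends only on $(L,D,p)$, and $C_\epsilon$ also on $\epsilon$.
\end{theorem}

Different sets of chromosomes are natural candidates for the independent subvectors. Multiplying $n$ by $t\ge1$ multiplies $\Lambda$ by at least $t$. Theorems 3 and 4 therefore match up to a constant factor in sample size, for every $\Gamma_0$ and every $b$.

\section{Measure of weak identification and diagnosis}

\subsection{The optimal length}

For $p=1$ and $D=2$, the answer can be stated in terms of GENIUS. Write $S=(S_A,S_Y)^T$, $a=\cov(Z,S_A^2)$ and $v=\cov(Z,S_AS_Y)$. With linear residuals, the GENIUS equations read $v-ba=0$. Suppose $a\neq0$, let $b_G=a^Tv/|a|^2$ be their least squares solution, and put
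\[
\mu^2=n|a|^2,\qquad \kappa=b_G-\beta_0,\qquad \nu^2=n|v-b_Ga|^2.
\]
Up to the choice of weights, $\mu^2$ is the concentration parameter of Ye et al.\ (2024), $\kappa$ is the bias of GENIUS, and $\nu^2$ is the lack of fit targeted by the overidentification test. Let $r(x)=1/x+\sqrt m/x^2$, with $r(0)=\infty$.

\begin{corollary}
Suppose \eqref{lin} holds, $|\beta_0|+1\le B$ and $|\kappa|\le B$. For $|b|\le B$, up to factors depending only on $B$,
\begin{equation}
\Lambda(b)\asymp(b-\beta_0)^2\left\{\frac{(b-\beta_0-2\kappa)^2}{r(\mu)^2}+\frac1{r(\nu)^2}\right\}.\label{two}
\end{equation}
Define
\[
\ell=\min\big\{1,\ r(\nu),\ \sqrt{r(\mu)},\ r(\mu)/|\kappa|\big\}.
\]
Under the conditions of Theorem 3(b), with probability at least $1-\epsilon$, every point of $\hat\cC\cap[-B,B]$ is within $O(\ell)$ of $\{\beta_0,\beta_0+2\kappa\}$ and within $O\{r(\nu)\}$ of $\beta_0$. Conversely, under the conditions of Theorem 4 with $\Gamma_0=\Gamma$ and $\epsilon=\pi/4$, any $\cC$ with coverage $\pi>0$ has average expected length in $[-B,B]$ at least a constant times $\ell$.
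\end{corollary}

If $\nu^2/\sqrt m\to\infty$, so that the GENIUS equations visibly disagree, the set shrinks to $\beta_0$. If $\nu=0$ and $|\kappa|$ is bounded away from zero, as in Section 2, it concentrates at rate $r(\mu)$ on the truth and its reflection about the GENIUS limit. If $\nu=\kappa=0$, the rate is $\sqrt{r(\mu)}$.

\subsection{Specification test and comparison of the two models}

By Theorem 3, rejecting \eqref{lin} when $\hat\cC$ is empty is a test of finite-sample level $1/K$. Its power is at least $1-\epsilon$ when $\inf_b\Lambda(b)>C_\epsilon$.

Suppose we know only that \eqref{out}--\eqref{exp} or \eqref{model} holds. Let $s_{AA},s_{AY},s_{YY}$ be the centered versions of $\var(A\mid Z)$, $\cov(A,Y\mid Z)$ and $\var(Y\mid Z)$, with $s_{AA}\not\equiv0$. The first model implies $s_{AY}=\beta_0s_{AA}$. The second implies $s_{YY}-2\beta_0s_{AY}+\beta_0^2s_{AA}=0$.

If $s_{AY}$ is not a multiple of $s_{AA}$, the first model is refuted and the second equation has only one solution. If $s_{AY}$ is a multiple of $s_{AA}$ but $s_{YY}$ is not, the second model is refuted. So $\beta_0$ is identified without knowing which model holds, unless all three functions are proportional. In that case at most three candidates remain.

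\section{Discussion}

With constant effects and randomized IVs, the exclusion restriction can be replaced by an observable condition. Any effect of the IVs beyond a translation reduces the identified set to finitely many points, and no exposure model is required. Finite-sample coverage is compatible with optimal rates, even with proportionally many weak IVs.

Several limitations remain. Model \eqref{model} excludes heterogeneous causal effects and heterogeneous direct effects of the SNPs analyzed. Other, independent SNPs may act on the outcome arbitrarily, since they are absorbed in $W$. Our optimality statements concern rates and not constants, and the sample splitting will cost precision in practice. We have not treated covariate adjustment or studied the procedure numerically.

\section*{References}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}
Angrist, J. and Krueger, A. (1995). Split-sample instrumental variables estimates of the return to schooling. \emph{J. Bus. Econ. Statist.} 13.

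Chao, J. and Swanson, N. (2005). Consistent estimation with a large number of weak instruments. \emph{Econometrica} 73.

D'Haultf\oe uille, X., Hoderlein, S. and Sasaki, Y. (2024). Testing and relaxing the exclusion restriction in the control function approach. \emph{J. Econometrics} 240.

Gao, W. Y. and Wang, R. (2023). IV regressions without exclusion restrictions. arXiv:2304.00626.

Giraitis, L. and Surgailis, D. (1986). Multivariate Appell polynomials and the central limit theorem. In \emph{Dependence in Probability and Statistics}. Birkh\"auser.

Guan, L. (2024). A conformal test of linear models via permutation-augmented regressions. \emph{Ann. Statist.} 52.

Guo, Z., Kang, H., Cai, T. and Small, D. (2018). Confidence intervals for causal effects with invalid instruments by using two-stage hard thresholding with voting. \emph{J. R. Stat. Soc. B} 80.

Hilbert, T., MacEachern, S. and Zhang, Y. (2025). Robust distribution-free tests for the linear model. arXiv:2501.00583.

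Kang, H., Guo, Z., Liu, Z. and Small, D. (2025). Identification and inference with invalid instruments. \emph{Annu. Rev. Stat. Appl.} 12.

Kang, H., Zhang, A., Cai, T. and Small, D. (2016). Instrumental variables estimation with some invalid instruments and its application to Mendelian randomization. \emph{J. Amer. Statist. Assoc.} 111.

Klein, R. and Vella, F. (2010). Estimating a class of triangular simultaneous equations models without exclusion restrictions. \emph{J. Econometrics} 154.

Koles\'ar, M., Chetty, R., Friedman, J., Glaeser, E. and Imbens, G. (2015). Identification and inference with many invalid instruments. \emph{J. Bus. Econ. Statist.} 33.

Lewbel, A. (2012). Using heteroscedasticity to identify and estimate mismeasured and endogenous regressor models. \emph{J. Bus. Econ. Statist.} 30.

Lewbel, A., Schennach, S. and Zhang, L. (2024). Identification of a triangular two equation system without instruments. \emph{J. Bus. Econ. Statist.} 42.

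Li, Z., Zhou, H. and Zhang, Z. (2026). Group permutation testing in linear model: sharp validity, power improvement, and extension beyond exchangeability. arXiv:2601.17734.

Liu, Z., Ye, T., Sun, B., Schooling, M. and Tchetgen Tchetgen, E. (2023). Mendelian randomization mixed-scale treatment effect robust identification and estimation for causal inference. \emph{Biometrics} 79.

Logan, B. and Shepp, L. (1975). Optimal reconstruction of a function from its projections. \emph{Duke Math. J.} 42.

Loh, I. (2019). Nonparametric identification and estimation with independent, discrete instruments. arXiv:1906.05231.

Mikusheva, A. and Sun, L. (2022). Inference with many weak instruments. \emph{Rev. Econ. Stud.} 89.

Newey, W. and Windmeijer, F. (2009). Generalized method of moments with many weak moment conditions. \emph{Econometrica} 77.

Oliveira, R. I. (2016). The lower tail of random quadratic forms with applications to ordinary least squares. \emph{Probab. Theory Related Fields} 166.

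Par\'e, G., Cook, N., Ridker, P. and Chasman, D. (2010). On the use of variance per genotype as a tool to identify quantitative trait interaction effects. \emph{PLoS Genet.} 6.

Poirier, A. (2017). Efficient estimation in models with independence restrictions. \emph{J. Econometrics} 196.

Rigobon, R. (2003). Identification through heteroskedasticity. \emph{Rev. Econ. Stat.} 85.

Rotnitzky, A., Cox, D., Bottai, M. and Robins, J. (2000). Likelihood-based inference with singular information matrix. \emph{Bernoulli} 6.

Saengkyongam, S., Henckel, L., Pfister, N. and Peters, J. (2022). Exploiting independent instruments: identification and distribution generalization. \emph{ICML}; arXiv:2202.01864.

Sun, B., Liu, Z. and Tchetgen Tchetgen, E. (2023). Semiparametric efficient G-estimation with invalid instrumental variables. \emph{Biometrika} 110.

Tchetgen Tchetgen, E., Sun, B. and Walter, S. (2021). The GENIUS approach to robust Mendelian randomization inference. \emph{Statist. Sci.} 36.

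Tian, X. and Zhi, N. (2026). Identification via distributional shifts without exclusion restrictions. arXiv:2609.13026.

Wang, R., Chan, K. C. G. and Ye, T. (2025). GMM with many weak moment conditions and nuisance parameters: general theory and applications to causal inference. arXiv:2505.07295.

Wen, K., Wang, T. and Wang, Y. (2025). Residual permutation test for regression coefficient testing. \emph{Ann. Statist.} 53.

Ye, T., Liu, Z., Sun, B. and Tchetgen Tchetgen, E. (2024). GENIUS-MAWII: for robust Mendelian randomization with many weak invalid instruments. \emph{J. R. Stat. Soc. B} 86; arXiv:2107.06238.

Young, A., Wauthier, F. and Donnelly, P. (2018). Identifying loci affecting trait variability and detecting interactions in genome-wide association studies. \emph{Nat. Genet.} 50.
\par}

\clearpage
\begin{center}{\Large\bf Supplement}\end{center}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

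\section{Proof of results in Section 3}

\subsection{Proof of Theorem 1 and Corollary 1}

We may take $EW=0$, so that $R_Y-(\beta_0+d)R_A=W-dR_A$. We use the fact that a finite signed measure whose total variation has an exponential moment is determined by its moments.

(a) By this fact, $b\in\cB$ if and only if all $q_{j,z}(b)$ vanish. Since $Q$ generates the ideal spanned by the $q_{j,z}$, this is equivalent to $Q(b)=0$. Up to nonzero factors, the coefficients of $q_{j,z}$ are the differences between the conditional and unconditional moments of $(R_A,R_Y)$ of order $j$. They all vanish if and only if $(R_A,R_Y)\perp Z$. Otherwise $Q$ divides a nonzero $q_{j,z}$, which has degree at most $j$.

(b) Let $s_{AA}$ and $s_{AW}$ be the centered versions of $\var(A\mid Z)$ and $\cov(A,W\mid Z)$. Then
\begin{equation}
q_{2,z}(\beta_0+d)=d^2s_{AA}(z)-2d\,s_{AW}(z).\label{quad}
\end{equation}
A root $d\ne0$ forces $s_{AW}=(d/2)s_{AA}$. The left side of \eqref{gen} is $\cov\{Z,s_{AW}(Z)-(b-\beta_0)s_{AA}(Z)\}$, which then vanishes at $b=\beta_0+d/2$.

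(c) The polynomial $(b-\beta_0)^2$ divides $Q$ if and only if, for all $j\geq2$ and $z$,
\[
q_{j,z}'(\beta_0)=-j\{E(W^{j-1}R_A\mid Z=z)-E(W^{j-1}R_A)\}=0.
\]
The signed measures $E\{R_A1(W\in\cdot)\mid Z=z\}$ have mass zero and exponential moments. So the display holds if and only if these measures do not depend on $z$. Since $W\perp Z$, this means that $E(R_A\mid W,Z)$ is a function of $W$, which is equivalent to additivity. \qed

\medskip
For Corollary 1(i), along the three given points $s_{AA}$ is a strictly convex quadratic and $s_{AW}$ is affine. Hence \eqref{quad} vanishes at all three only if $d=0$.

For (ii), let $d\ne0$. Since $A$ is an integer, the conditional characteristic function of $W-dR_A$ at $2\pi/d$ is
\[
E(e^{2\pi iW/d})\exp\{2\pi iE(A\mid Z=z)\},
\]
where $\pi$ has its usual numerical meaning. The value differs between $z$ and $z'$, so $\beta_0+d\notin\cB$. \qed

\subsection{Proof of Theorem 2}

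(a) We use Theorem 3, proved below. With indicator coding, \eqref{model} becomes \eqref{lin} and $S=(R_A,R_Y)^T$. Assumption 2 holds with some $L$, and $m$ is fixed. The entries of $G\Phi(b)$ are $P(Z=z)q_{j,z}(b)/(1+b^2)^{j/2}$. The polynomials for the omitted value of $Z$ are linear combinations of the others.

For large $D$, $Q$ is a combination of the $q_{j,z}$, $j\le D$, with polynomial coefficients. Hence $|Q(b)|\le C\|G\Phi(b)\|_F$ for $|b|\le B$. For large $n$ all nonzero eigenvalues of $\Gamma$ exceed $m$, so $\Lambda(b)\ge n\|G\Phi(b)\|_F^2/2$. Theorem 3(b) gives the claim.

(b) Let $\phi$ be the $N(0,\sigma^2)$ density and $T=Y^\circ-E(Y^\circ\mid Z)-\beta_0R_A$. For $b=\beta_0+d$, the density of $R_Y-bR_A$ given $Z=z$ is
\[
p_z(u)=E\{\phi(u-T+dR_A)\mid Z=z\}.
\]
Let $\rho(x,s)=\phi(x+s)-\sum_{l<k}s^l\phi^{(l)}(x)/l!$. Taylor's formula and the triangle inequality give, respectively,
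\[
\int\frac{\rho(x,s)^2}{\phi(x+s)}\,dx\le Cs^{2k}\quad(|s|\le1),\qquad
\int|\rho(x,s)|\,dx\le Cs^{2k}\quad(|s|>1).
\]
The $j$th moment of the function $u\mapsto E\{R_A^l\phi^{(l)}(u-T)\mid Z=z\}$ is the $l$th derivative of $E\{(R_Y-bR_A)^j\mid Z=z\}$ at $\beta_0$. For $l<k$ it does not depend on $z$, because $(b-\beta_0)^k$ divides every $q_{j,z}$ and the cases $j=0,1$ are trivial. These functions have exponential moments, so they too do not depend on $z$.

It follows that $p_z$ is a function free of $z$ plus $g_z+h_z$. Here $g_z$ and $h_z$ are the parts of $E\{\rho(u-T,dR_A)\mid Z=z\}$ coming from $|dR_A|\le1$ and $|dR_A|>1$. The two bounds above and the Cauchy--Schwarz inequality give $\int g_z^2/p_z+\int|h_z|\le Cd^{2k}$.

Fix a support point $z'$. At each $u$, one of $|g_z-g_{z'}|$ and $|h_z-h_{z'}|$ is at least $|p_z-p_{z'}|/2$. Therefore
\[
\int(\sqrt{p_z}-\sqrt{p_{z'}})^2\le\int\frac{(p_z-p_{z'})^2}{p_z+p_{z'}}
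\le4\int\frac{(g_z-g_{z'})^2}{p_z+p_{z'}}+2\int|h_z-h_{z'}|\le Cd^{2k}.
\]
Define $P_b$ as follows. Draw $Z$ as under $P$, and draw $W'$ independently from $p_{z'}$. Draw $A$ from its $P$-conditional law given $Z$ and $R_Y-bR_A=W'$. Set $Y=bA+E_P(Y-bA\mid Z)+W'$.

Then $P_b$ satisfies \eqref{model} with effect $b$, and its squared Hellinger distance from $P$ is at most $Cd^{2k}$. The laws of the two samples are thus within $C\sqrt n|d|^k$ in total variation. Since $P_b(b\in\cC)\ge\pi$, the result follows. \qed

\section{Proof of results in Section 4}

Unless stated otherwise, constants depend only on $(L,D,p)$. We center $Z$, which changes neither the procedure nor $G$.

\subsection{Lemmas}

\begin{lemma}\label{wick}
Under Assumption 2, let $X=(Z^T,Z^{*T})^T$, where $Z^*$ is an independent copy of $Z$.

(i) $E(u^TX)^{4D}\le C|u|^{4D}$ and $\var(u^TX+X^TBX)\le C(|u|^2+\|B\|_F^2)$.

(ii) For any random variable $\varphi$ with $E\varphi^2\le1$, there are tensors $\mathcal T_s$ of orders $s=1,\dots,D$ with $\|\mathcal T_s\|_F\le C$ such that, for all $l\le D$ and all affine forms $\eta_j=e_{0j}+e_j^TX$,
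\[
\cov\Big(\varphi,\prod_{j\le l}\eta_j\Big)=\sum_{\emptyset\ne I\subseteq\{1,\dots,l\}}E\Big(\prod_{j\notin I}\eta_j\Big)\,\mathcal T_{|I|}[e_j:j\in I].
\]
\end{lemma}

\begin{proof}
The vector $X$ inherits the cumulant bound. Flatten a cumulant tensor of order at most $4D$ into a matrix, with at least one index on each side. Its absolute row and column sums are at most $L$, and so is its operator norm. In particular, the $s$th cumulant of $u^TX$ is at most $L|u|^s$ in absolute value. This gives the moment bound.

Let $\Psi(\theta)=\log Ee^{\theta^TX}$, and define the symmetric Wick tensors $\mathcal W_s$ by
\[
e^{\theta^TX-\Psi(\theta)}=\sum_{s\ge0}\mathcal W_s[\theta,\dots,\theta]/s!.
\]
They have mean zero for $s\ge1$. The expected product of the left side at $\theta$ and $\theta'$ is $\exp\{\Psi(\theta+\theta')-\Psi(\theta)-\Psi(\theta')\}$. Differentiating gives the diagram formula (Giraitis and Surgailis, 1986): $E(\mathcal W_s\otimes\mathcal W_s)$ is a sum of products of cumulants, over partitions of the $2s$ indices in which every block meets both groups of $s$.

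Up to reordering indices, each term is a tensor product of flattened cumulant tensors. Its operator norm is therefore at most $L^s$. Hence $E\langle B,\mathcal W_s\rangle^2\le C\|B\|_F^2$ for $s\le D$. Taking $s=1,2$ proves the variance bound. By duality, $\mathcal T_s=E(\varphi\mathcal W_s)$ satisfies $\|\mathcal T_s\|_F\le C$.

Finally, for $\theta=\sum_jt_je_j$ we have $e^{\sum t_j\eta_j}=E(e^{\sum t_j\eta_j})\,e^{\theta^TX-\Psi(\theta)}$. Compare the coefficients of $t_1\cdots t_l$ and take the covariance with $\varphi$.
\end{proof}

The next lemma controls misspecified least squares in each fixed direction.

\begin{lemma}\label{ols}
Let $(X_i,y_i)$, $i\le n$, be independent copies of $(X,y)\in\R^q\times\R$, with $E(Xy)=0$. Suppose that the eigenvalues of $\Sigma=E(XX^T)$ lie in $[1/L',L']$, and that
\[
Ey^8\le L',\qquad E(u^TX)^8\le L'|u|^8,\qquad \var(X^TBX)\le L'\|B\|_F^2
\]
for all $u$ and $B$. For each $\rho\in(0,1]$ there are $c,C$, depending on $(L',\rho)$, such that the following holds when $q\le cn$. There is an event $\mathcal E$ with $P(\mathcal E^c)\le C/n$ on which the least squares coefficient $\hat e$ is unique and $|\hat e|\le\rho$. Moreover, $E\{(u^T\hat e)^21_{\mathcal E}\}\le C|u|^2/n$ for all $u$.
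\end{lemma}

\begin{proof}
We use Theorem 1.1 of Oliveira (2016). If $\{E(u^TX)^4\}^{1/2}\le h\,u^T\Sigma u$ for all $u$, then with probability at least $1-\delta$,
\[
\frac1n\sum_iX_iX_i^T\succeq\Big(1-C_0h\sqrt{\{q+2\log(2/\delta)\}/n}\Big)\Sigma,
\]
where $C_0$ is absolute. Thus, for small $c$, there are $c_0,c_1>0$ depending on $L'$ such that $\sum_{l\ne i}X_lX_l^T\succeq c_0nI$ with probability at least $1-2e^{-c_1n}$.

Put $\lambda=e^{-c_1n/12}$, $F=(\sum_lX_lX_l^T+\lambda I)^{-1}$ and $\tilde e=F\sum_lX_ly_l$. Let $F_i$ and $\tilde e_i$ be the versions omitting observation $i$. Since $\|F_i\|\le1/\lambda$ always, $E\|F_i\|^6\le Cn^{-6}$. Also
\[
\tilde e-\tilde e_i=\frac{F_iX_i(y_i-X_i^T\tilde e_i)}{1+X_i^TF_iX_i},\qquad
|\tilde e_i|^2\le\|F_i\|\sum_{l\ne i}y_l^2.
\]
For $|u|=1$, the Efron--Stein and Cauchy--Schwarz inequalities give
\[
\var(u^T\tilde e)\le Cn\,E\{\|F_i\|^2(1+|\tilde e_i|^2)\}\le C/n.
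\]
Next, $u^T\tilde e=\sum_iu^TF_iX_iy_i/(1+X_i^TF_iX_i)$. If the denominator is replaced by $1+\tr(F_i\Sigma)$, each term has mean zero. Hence
\[
|E(u^T\tilde e)|\le nE\big\{|u^TF_iX_iy_i|\,|X_i^TF_iX_i-\tr(F_i\Sigma)|\big\}
\le CnE(\|F_i\|\|F_i\|_F)\le C\sqrt q/n.
\]
It follows that $E(u^T\tilde e)^2\le C/n$ and $E|\tilde e|^2\le C$.

Let $\mathcal E$ be the event that $\sum_iX_iX_i^T\succeq c_0nI$ and $|\sum_iX_iy_i|\le c_0n\rho$. The variable $|\sum_iX_iy_i|^2$ has mean at most $Cnq$, with $C$ depending only on $L'$. Its variance is at most
\[
nE|Xy|^4+2n^2\|E(y^2XX^T)\|_F^2\le C(nq^2+n^2q).
\]
For small $c$, Chebyshev's inequality gives $P(\mathcal E^c)\le C/n$. On $\mathcal E$ we have $|\hat e|\le\rho$. Also $\hat e-\tilde e=\lambda(\sum_iX_iX_i^T)^{-1}\tilde e$ has norm at most $C|\tilde e|/n$, which proves the last claim.
\end{proof}

\begin{lemma}\label{rep}
Under Assumption 2 with $m\le cn$ and $c$ small, each $\hat G=\hat G_{lg}$ can be written as $\hat G=GM+\Delta$, with $M$ and $\Delta$ determined by fold $l$. There is an event $\mathcal E$, determined by the same fold, with $P(\mathcal E^c)\le C/n$ and
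\[
E(|\Delta^Tu|^21_{\mathcal E})\le C|u|^2/n\qquad\text{for all }u\in\R^m.
\]
On $\mathcal E$, $\|M-I\|\le1/6$, and for every $b$ we have $M\Phi(b)=\Phi(b)M_b$ with $\|M_b-I\|\le1/6$.
\end{lemma}

\begin{proof}
Subtracting an affine function of $Z_i$ from $O_i$ leaves the residuals unchanged, so we may take $O=S$. Let $y$ be a coordinate of $S$, with regression coefficients $(e_0,e_1,e_2)$. Twice the contribution of a pair $\{i,i'\}$ to the residual sum of squares is
\[
\{y_i+y_{i'}-2e_0-(e_1+e_2)^T(Z_i+Z_{i'})\}^2+\{y_i-y_{i'}-(e_1-e_2)^T(Z_i-Z_{i'})\}^2.
\]
The fit therefore consists of two regressions, each with $N/2\ge n/24$ independent rows. By Lemma \ref{wick}(i), both satisfy the conditions of Lemma \ref{ols}. We obtain an event $\mathcal E$ on which all coefficient vectors have norm at most a prescribed $\rho\le1$. Their second moments on $\mathcal E$, in each unit direction, are at most $C/n$.

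Condition on a first half in $\mathcal E$, and let $|u|=1$. In the second half, $\hat S_i=S_i-\eta(Z_i,Z_{i\oplus g})$ for a fixed affine map $\eta$. The vector $\hat G^Tu$ is an average over independent pairs. By Lemma \ref{wick}(i) and $E|S|^{4D}\le L$, its entries have conditional variance at most $C/n$. Its conditional mean is $E\{u^T(Z-Z^*)f(S-\eta)\}$, where $\eta=\eta(Z,Z^*)$ and $Z^*$ is independent of $(Z,S)$.

Expand each entry into terms $E(\varphi\,\eta^\gamma)$, where $\varphi=u^T(Z-Z^*)S^{\gamma'}$ and $\gamma,\gamma'$ are multi-indices. Note that $E\varphi^2\le C$. Replace each term by $E(\varphi)E(\eta^\gamma)$. By Lemma \ref{wick}(ii), the squared error is bounded by a constant times a finite sum of terms $\|\mathcal T_s[e,\cdot,\dots,\cdot]\|_F^2$. Here $e$ is a fitted slope vector and $\mathcal T_s$ is deterministic. Averaging over the first half and using the bound in each direction,
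\[
E\big(\|\mathcal T_s[e,\cdot,\dots,\cdot]\|_F^21_{\mathcal E}\big)\le C\|\mathcal T_s\|_F^2/n\le C/n.
\]

Now $E\varphi=u^T\cov(Z,S^{\gamma'})$. This is zero when $\gamma'$ has degree at most one, and otherwise is an entry of $G^Tu$. After the replacement, the mean is thus $M^TG^Tu$. Here $M$ maps $x$ to the coefficients of degree at least two of the polynomial $s\mapsto E\{x^Tf(s-\eta)\}$. This proves the bound on $\Delta=\hat G-GM$.

Since $|E\eta^\gamma|\le C\rho$ for $\gamma\ne0$, we have $\|M-I\|\le C\rho$. Averaging over shifts sends a polynomial in $u_b^Ts$ to another such polynomial, so $M\Phi(b)=\Phi(b)M_b$ for some $M_b$. The bounds on the columns of $\Phi(b)$ give $\|M_b-I\|\le\sqrt{D!}\,\|M-I\|$. Now choose $\rho$ small.
\end{proof}

\subsection{Proof of Theorem 3}

\subsubsection{Coverage}

Condition on the first two folds and put $\Theta=\Pi\hat G_{21}\Phi(\beta_0)$. Let $\psi(w)$ list the powers $2,\dots,D$ of $w/(1+|\beta_0|^2)^{1/2}$. For distinct $g,g'\in\{0,\dots,K-1\}$, regress $W_i$ on $(1,Z_{i\oplus g},Z_{i\oplus g'})$ in the first half of fold 3. With the resulting residuals $\hat W_i$ in the second half, define
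\[
T(g,g')=\frac1N\sum_i(Z_{i\oplus g}-Z_{i\oplus g'})^T\Theta\,\psi(\hat W_i),
\]
or zero if the regression is singular. Then $T(g,g')=-T(g',g)$. Also $T(0,g)=T_g(\beta_0)$, because the regression removes $\alpha^TZ_i$ exactly.

By antisymmetry, the $K$ events $\mathcal F_g=\{T(g,g')>0\text{ for all }g'\ne g\}$ are disjoint. Replacing every $Z_i$ by $Z_{i\oplus g}$ preserves the joint law of the $Z_i$ and $W_i$, and turns $\mathcal F_0$ into $\mathcal F_g$. So the events are equally likely, and $P(\beta_0\notin\hat\cC)=P(\mathcal F_0)\le1/K$. \qed

\subsubsection{Precision}

Let $H=\sqrt nG$, so that $\Gamma=H^TH$, and let $P_H$ project onto the column space of $H$. On the event of Lemma \ref{rep} for $\hat G_{11}$, the matrix $\Pi$ projects onto the column space of $H+\tilde\Delta$, where $\tilde\Delta=\sqrt n\Delta_{11}M_{11}^{-1}$.

Both projections have rank at most $J$, and $\Pi$ is independent of folds 2 and 3. By Lemma \ref{rep} and Markov's inequality, there is $\tau=\tau(L,D,p,K,\epsilon)\ge1$ such that the following holds for large $n$ with probability at least $1-\epsilon$. All the events of that lemma occur, and
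\[
\|\tilde\Delta\|^2\le\tau m,\quad \|P_H\tilde\Delta\|^2\le\tau,\quad
n\|\Pi\Delta_{21}\|_F^2\le\tau,\quad \max_g n\|\Pi\Delta_{3g}\|_F^2\le\tau.
\]
The rest of the argument is deterministic and holds for all $b$ at once.

Put $V=\Pi H\Phi(b)$. For $(l,g)=(2,1)$ and for $l=3$,
\begin{equation}
\|\sqrt n\,\Pi\hat G_{lg}\Phi(b)-V\|_F=\|V(M_b-I)+\sqrt n\,\Pi\Delta_{lg}\Phi(b)\|_F\le\|V\|_F/6+\sqrt{\tau D!}.\label{close}
\end{equation}
If $\|V\|_F>6\sqrt{\tau D!}$, the right side is below $\|V\|_F/3$. Then $nT_g(b)\ge(1-\frac23-\frac19)\|V\|_F^2>0$ for all $g$. So $b\in\hat\cC$ implies $\|V\|_F\le6\sqrt{\tau D!}$. Under \eqref{lin}, $V=0$ at $\beta_0$, and \eqref{close} gives the same bound at $\hat\beta$.

It remains to bound $\Lambda(b)$ in terms of $V$. Let $x$ be a column of $\Phi(b)$, and set
\[
m_1=4\tau m,\qquad y=(\Gamma+m_1I)^{-1}\Gamma x,\qquad \lambda=y^T\Gamma x=|Hy|^2+m_1|y|^2.
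\]
Since $\Gamma-\Gamma^2(\Gamma+m_1I)^{-1}\preceq m_1I$, we have $|Hx|\le\sqrt\lambda+\sqrt{m_1}|x|$. Also $|y|\le\sqrt{\lambda/m_1}$. The vector $w=(H+\tilde\Delta)y$ lies in the range of $\Pi$ and satisfies
\[
|w|\le\tfrac32\sqrt\lambda,\qquad
w^THx\ge\lambda-\sqrt\tau\,|y|\,|Hx|\ge\lambda/2-\sqrt{\tau\lambda}\,|x|.
\]
As $w^THx\le|w|\,|\Pi Hx|$, we obtain $\sqrt\lambda\le3|\Pi Hx|+2\sqrt\tau|x|$. Finally, $x^T\Gamma^2(\Gamma+mI)^{-1}x\le4\tau\lambda$. Summing over columns,
\[
\Lambda(b)\le4\tau\{18\|V\|_F^2+8\tau\|\Phi(b)\|_F^2\}\le C_\epsilon. \qquad\square
\]

\subsection{Proof of Theorem 4}

\subsubsection{A family of distributions}

Let $P_0$ be uniform on the unit ball of $\R^{p+1}$, with expectation $E_0$. Let $\tilde f$ be $f$ minus its $L^2(P_0)$ projection on the affine functions, and put $h=\{E_0(\tilde f\tilde f^T)\}^{-1}\tilde f$. Then $h$ is orthogonal to affine functions and $E_0(hf^T)=I$. Choose $\rho>0$ so that $|\theta^Th|\le1/2$ on the ball whenever $|\theta|\le\rho\sqrt J$.

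For a function $\theta(z)$ with this bound, give $O$ the conditional density $1+\theta(Z)^Th$ relative to $P_0$. Then $E(O\mid Z)=0$, $S=O$ and $G=\cov\{Z,\theta(Z)\}$. We claim that
\begin{equation}
\Phi(b)^T\theta(z)=0\text{ for all }z\quad\Longrightarrow\quad Y-b^TA\perp Z.\label{indep}
\end{equation}
Given $u_b^TO=t$ under $P_0$, the orthogonal component of $O$ is $\sqrt{1-t^2}$ times a uniform point of a unit ball. Its monomials of odd degree have mean zero, and those of degree $2l$ have mean proportional to $(1-t^2)^l$. Thus $E_0(\theta^Th\mid u_b^TO=t)$ is a polynomial in $t$ of degree at most $D$, a fact familiar from tomography (Logan and Shepp, 1975). If $\Phi(b)^T\theta=0$, this polynomial is orthogonal to $1,t,\dots,t^D$, and so vanishes. The law of $u_b^TO$ is then the same for every $z$, which proves \eqref{indep}.

\subsubsection{The prior}

Write $\Gamma_0=\sum_s\lambda_sv_sv_s^T$ with orthonormal $v_s$ and $\lambda_s>0$. Assign to each $s$ its own independent subvector $Z_s$ of $Z$. Take independent standard normal vectors $\xi_s$ of the same dimensions, and set
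\[
\sigma_s^2=\frac{\lambda_s}{nm},\qquad x_s=\sigma_s\xi_s^TZ_s,\qquad \chi=\rho\tanh,\qquad \theta(Z)=\sum_s\chi(x_s)v_s.
\]
Since $\Phi(\beta_0)^Tv_s=0$, \eqref{indep} shows that \eqref{lin} holds with effect $\beta_0$ for every $\xi$.

Given $\xi$, the vectors $g_s=\cov\{Z,\chi(x_s)\}$ have disjoint supports. Hence $\Gamma=\sum_sn|g_s|^2v_sv_s^T$. With probability at least $1-\epsilon$, every $|\xi_s|^2/m$ lies between two positive constants depending on $\epsilon$. On that event $Ex_s^2$ is bounded, because $\lambda_s\le n$. Since also $Ex_s^4\le C(Ex_s^2)^2$, truncating $x_s$ at a large constant gives $E\{x_s\chi(x_s)\}\ge c_\epsilon Ex_s^2$. Now
\[
\sigma_s|\xi_s|\,|g_s|\ge E\{x_s\chi(x_s)\}\ge c_\epsilon\sigma_s^2|\xi_s|^2/L,\qquad |g_s|\le C\sigma_s|\xi_s|.
\]
So $n|g_s|^2$ is within a constant factor of $\lambda_s$. Let $\varpi$ be the prior obtained by conditioning $\xi$ on this event. This proves (i). For (ii), it suffices to prove the bound without $\epsilon$ for the unconditioned prior.

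\subsubsection{Comparison of two mixtures}

Fix $b$, let $P_\Phi$ project onto the column space of $\Phi(b)$, and put $\theta_t=(I-tP_\Phi)\theta$ for $0\le t\le1$. By \eqref{indep}, every distribution at $t=1$ satisfies \eqref{lin} with effect $b$. Relative to the law with $\theta=0$, the sample has density
\[
\mathcal L_t=\prod_i\{1+\theta_t(Z_i)^Th(O_i)\}.
\]
We bound the $L^1$ distance between $E_\xi\mathcal L_0$ and $E_\xi\mathcal L_1$. Define
\[
a_{si}=\frac{(P_\Phi v_s)^Th(O_i)}{1+\theta_t(Z_i)^Th(O_i)},\qquad
c_{si}=\frac{\{(I-tP_\Phi)v_s\}^Th(O_i)}{1+\theta_t(Z_i)^Th(O_i)}.
\]
Under $\mathcal L_t$, given $\xi$ and the genotypes, the pairs $(a_{si},c_{si})$ are independent over $i$ and have mean zero. Moreover $|a_{si}|\le C|P_\Phi v_s|$ and $|c_{si}|\le C$. Differentiating gives
\[
\partial_tE_\xi\mathcal L_t=-\sum_sI_s,\qquad I_s=E_\xi\Big\{\mathcal L_t\sum_i\chi(x_{si})a_{si}\Big\}.
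\]

We bound $I_s$ in two ways. Jensen's inequality and the conditional independence give
\[
\|I_s\|_1\le C|P_\Phi v_s|\,(nEx_s^2)^{1/2}\le C|P_\Phi v_s|\sqrt{\lambda_s},
\]
where the expectation now includes $\xi$.

For the second bound, write $\chi(x)=x\omega(x)$, where $\omega$ and $\omega'$ are bounded. In $\mathcal L_ta_{si}$, the $i$th likelihood factor cancels. Gaussian integration by parts in $\xi_s$ therefore gives
\[
I_s=\sigma_s^2E_\xi\Big[\mathcal L_t\Big\{\sum_i|Z_{si}|^2\omega'(x_{si})a_{si}
+\sum_{i\ne l}Z_{si}^TZ_{sl}\,\omega(x_{si})\chi'(x_{sl})\,a_{si}c_{sl}\Big\}\Big].
\]
The terms of the first sum are conditionally uncorrelated. So are those of the second, unless they involve the same pair $\{i,l\}$. Hence
\[
\|I_s\|_1\le C\sigma_s^2|P_\Phi v_s|\Big\{\sum_{i,l}E(Z_{si}^TZ_{sl})^2\Big\}^{1/2}
\le C\sigma_s^2|P_\Phi v_s|(nm^2+n^2m)^{1/2}\le C|P_\Phi v_s|\frac{\lambda_s}{\sqrt m}.
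\]

We have $|P_\Phi v_s|\le|\Phi(b)^Tv_s|$ and $\min(\lambda,\lambda^2/m)\le2\lambda^2/(\lambda+m)$. Summing over the at most $J$ values of $s$ and integrating over $t$,
\[
\|E_\xi\mathcal L_0-E_\xi\mathcal L_1\|_1\le C\Big\{\sum_s\frac{\lambda_s^2}{\lambda_s+m}|\Phi(b)^Tv_s|^2\Big\}^{1/2}=C\sqrt{\Lambda_0(b)}.
\]
The event $\{b\in\cC\}$ has probability at least $\pi$ under the mixture at $t=1$. This proves (ii). \qed

\section{Proof of Corollary 2}

Let $w=v-b_Ga$, which is orthogonal to $a$. Order the monomials as $(s_A^2,s_As_Y,s_Y^2)$. Under \eqref{lin}, $\cov(Z,S_Y^2)=2\beta_0v-\beta_0^2a$. Thus $G=(a,w,0)T$, where, with $d=b-\beta_0$,
\[
T=\begin{pmatrix}1&b_G&2\beta_0b_G-\beta_0^2\\0&1&2\beta_0\\0&0&1\end{pmatrix},\qquad
T\Phi(b)=\frac1{1+b^2}\begin{pmatrix}d(d-2\kappa)\\-2d\\1\end{pmatrix}.
\]
So $\Gamma=T^T\operatorname{diag}(\mu^2,\nu^2,0)T$, and $T$ and $T^{-1}$ are bounded in terms of $B$. By the Cauchy--Schwarz inequality,
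\[
\Lambda(b)=\sup_{y\ne0}\frac{\{y^T\Gamma\Phi(b)\}^2}{y^T\Gamma y+m|y|^2}.
\]
Replacing $|y|$ by $|Ty|$ changes this by a bounded factor. Maximizing over $Ty$ then gives \eqref{two}, since $x^4/(x^2+m)\asymp r(x)^{-2}$.

If $\Lambda(b)\le C_\epsilon$, then $|d|=O\{r(\nu)\}$ and $|d|\,|d-2\kappa|=O\{r(\mu)\}$. The larger of $|d|$ and $|d-2\kappa|$ is at least $|\kappa|$. So the smaller is $O[\min\{\sqrt{r(\mu)},r(\mu)/|\kappa|\}]$. With Theorem 3(b), this proves the upper bound.

Conversely, if $|d|\le t\ell$ with $t\le1$, then \eqref{two} gives $\Lambda(b)\le Ct^2$. For small $t$, Theorem 4 shows that each such $b$ belongs to $\cC$ with average probability at least $\pi/2$. Integrating over $b$ gives an average expected length of at least $\pi t\ell$. \qed

\end{document}
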